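\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\sg}{\widehat{\nabla}}
\newcommand{\ba}{\bm{a}}
\newcommand{\be}{\bm{e}}
\newcommand{\bg}{\bm{g}}
\newcommand{\bh}{\bm{h}}
\newcommand{\bn}{\bm{n}}
\newcommand{\bq}{\bm{q}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

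\title{On the recovery of a pressurized cavity in an elastic half-space:\\ a short proof of log-log stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the recovery of a pressurized cavity, buried in a homogeneous isotropic elastic half-space, from the displacement it produces on a disc of the free surface. Aspri, Beretta and Rosset proved a stability estimate of log-log type for this problem. We give a short proof of their theorem, under the same assumptions and with an absolute exponent. The usual preliminary triple-logarithmic estimate is not needed, nor is the Lipschitz regularity of the union of two cavities. The only unique continuation tool is the three spheres inequality for harmonic functions.
\end{abstract}

{\sf Keywords.} Inverse problem; pressurized cavity; Lam\'e system; log-log stability; harmonic functions; chains of balls.

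\smallskip
{\sf 2020 AMS subject classifications.} 35R30 (35B60, 74B05, 86A60)

\section{Introduction}

This paper deals with a standard model for the ground deformation caused by a magma chamber. The crust is the half-space $\R^3_-=\{x_3<0\}$, with a constant isotropic elasticity tensor $\CC$, and the chamber is a cavity $C$ whose wall carries a constant pressure $p>0$. The displacement $\bu$ solves
\begin{equation}\label{pb}
\begin{cases}
\dive(\CC\sg\bu)=\bm{0} & \text{in } \R^3_-\setminus\overline C,\\
(\CC\sg\bu)\bn=p\,\bn & \text{on } \partial C,\\
(\CC\sg\bu)\be_3=\bm{0} & \text{on } \{x_3=0\},
\end{cases}
\end{equation}
where $\sg\bu$ is the strain and $\bn$ is the unit normal pointing out of $C$.

Our purpose is to give a simpler proof of the main theorem of Aspri, Beretta and Rosset \cite[Theorem 4.8]{ABR}. It states that if two cavities of class $C^3$ produce displacements which differ by at most $\varepsilon$ in $L^2$ of a disc of the surface, then
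\[
d_{\mathcal H}(\partial C_1,\partial C_2)\le c\Big(\log\Big|\log\frac{\varepsilon}{p}\Big|\Big)^{-\eta}.
\]

The proof in \cite{ABR} follows the method of Alessandrini, Beretta, Rosset and Vessella \cite{ABRV}, as adapted to elasticity by Morassi and Rosset \cite{MR}. One compares an upper and a lower bound for the elastic energy in $C_2\setminus\overline{C_1}$, and this is done twice. A first continuation estimate gives a triple-logarithmic bound. A geometric result of \cite{ABRV} then shows that the common exterior of the cavities is a Lipschitz domain, and a second continuation estimate, carried up to the boundary of that domain, removes one logarithm. The same two stages appear in the recent work of Wang \cite{Wang} on Signorini obstacles. In two dimensions, and for smoother cavities, a single-logarithmic estimate is known \cite{MRV}; it depends on Airy's function and on unique continuation at the boundary.

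We keep the comparison of energies, but we start from the cavities instead of the data. Suppose that $C_2\setminus\overline{C_1}$ contains a ball of radius $d$. The energy in this ball is at least $\exp(-cd^{-b})$. This forces the two strains to differ at \emph{one interior point}, and both the difference and the distance of the point from the cavities are at least $\exp(-cd^{-b})$. The point can be joined to the measurement disc by $cd^{-b}$ balls, and $\log|\log(\varepsilon/p)|\le cd^{-b}$ follows. Since every scale is chosen in terms of $d$, all that remains of the first stage is the remark that these scales are bounded below when $d$ is. Three observations keep the details short.
\begin{enumerate}[(i)]
\item The union of two cavities may have cusps, but it is still a union of balls of a fixed radius. The formula for the squared distance along a segment then produces the chains of balls. This replaces the geometric result of \cite{ABRV}, and the same lemma gives the lower bound for the energy.
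\item The upper bound for the energy follows from a single Lipschitz test function. No approximating domains are constructed, and we never integrate by parts over an intersection of domains.
\item A solution of the Lam\'e system is determined by four harmonic functions. Hence one elementary inequality covers all the unique continuation, including the step from the Cauchy data.
\end{enumerate}
The weighted Poincar\'e and Korn inequalities of \cite{ABR} and the Neumann function of the half-space are not needed either. Apart from elementary facts, we quote only Korn's inequality in a bounded domain and local elliptic regularity.

Several ingredients are borrowed. The subtraction of a uniform dilation, and the remark that it dominates the strain far from the cavity, come from \cite{ABR}. The harmonic functions in (iii) and the stress function in Section \ref{sec:direct} are classical \cite{Gurtin}. For the three spheres inequality see \cite{KM}, and for the reduction of a Cauchy problem to interior propagation by an extension see \cite{ARRV}. Counting balls by volume, or in geometric progression near a boundary, is standard \cite{ABRV,MR}. The inscribed ball, the packing argument and the normal retraction of Section \ref{sec:chains} also appear in \cite{Wang}. The energy estimate of that paper, obtained on parallel surfaces by means of sets of finite perimeter, is close to our Proposition \ref{prop:upper}.

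Section \ref{sec:notation} fixes the notation and collects the classical tools. Section \ref{sec:direct} contains the bounds we need for the direct problem. In Section \ref{sec:inverse} we turn to the inverse problem and prove the stability estimate, Theorem \ref{th:main}.

\section{Notation and Some Classical Tools}\label{sec:notation}

Points and vectors are written in bold italic and matrices in bold. We denote by $B_t(\bx)$ the open ball of centre $\bx$ and radius $t$, and we set
\[
B_t=B_t(\bm 0),\qquad B_t^-=B_t\cap\R^3_-,\qquad B_t'=B_t\cap\{x_3=0\}.
\]
The Hausdorff distance is $d_{\mathcal H}$, and $\sg\bu=\frac12(\nabla\bu+\nabla\bu^T)$. A \emph{rigid motion} is an affine field with zero strain. The tensor $\CC$ is given by
\begin{equation}\label{lame}
\CC\mathbf A=\lambda(\operatorname{tr}\mathbf A)\mathbf I+\mu(\mathbf A+\mathbf A^T),\qquad \mu>0,\quad 3\lambda+2\mu>0.
\end{equation}
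Thus $\CC\mathbf A:\mathbf A\ge\xi_0|\mathbf A|^2$ for symmetric $\mathbf A$, where $\xi_0=\min\{2\mu,3\lambda+2\mu\}$. We write
\[
\LL\bu=\dive(\CC\sg\bu)=\mu\Delta\bu+(\lambda+\mu)\nabla\dive\bu.
\]

\subsection{Regular Domains}

\begin{definition}
The boundary of an open set $C\subset\R^3$ is of class $C^3$ with constants $r_0,E_0$ if each of its points is the origin of a Cartesian frame in which
\[
C\cap B_{r_0}=\{\bx\in B_{r_0}:x_3>\psi(x_1,x_2)\},
\]
with $\psi(\bm0)=0$, $\nabla\psi(\bm0)=\bm0$ and $\|\psi\|_{C^3(B'_{r_0})}\le E_0$.
\end{definition}

Let $C$ be such a set, bounded, and let $0<4r\le\min\{r_0,1/E_0\}$. Since $|\psi|\le E_0(x_1^2+x_2^2)$,
\begin{equation}\label{balls}
B_t(\bq-t\bn(\bq))\subset C,\qquad B_t(\bq+t\bn(\bq))\cap\overline C=\emptyset
\qquad(\bq\in\partial C,\ 0<t\le2r).
\end{equation}
We use the familiar consequences of \eqref{balls}, see \cite[Section 14.6]{GT}. The map $(\bq,t)\mapsto\bq+t\bn(\bq)$ is a diffeomorphism of $\partial C\times(-2r,2r)$ onto $\{\dist(\cdot,\partial C)<2r\}$. The coordinate $t$ is the signed distance from $\partial C$, and its gradient is $\bn(\bq)$. In particular, for $0<t\le r$,
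\begin{equation}\label{union}
\overline C\text{ is the union of the closures of the balls of radius $t$ contained in }C.
\end{equation}
For $|t|\le r$ the Jacobian of the map lies between $1/4$ and $9/4$, so that
\begin{equation}\label{tube}
|\{0<\dist(\cdot,C)<t\}|\le\frac{9t}{r}\,|\{0<\dist(\cdot,C)<r\}|\qquad(0<t\le r).
\end{equation}

\subsection{Elastic and Harmonic Fields}

We quote the following standard results.

\medskip\noindent\emph{Korn's inequality} (see \cite{AMR,ADM}). If $\Omega$ is a bounded connected Lipschitz open set and $\bu\in H^1(\Omega)$, there is a rigid motion $\ba$ such that
\begin{equation}\label{korn}
\|\bu-\ba\|_{H^1(\Omega)}\le c\,\|\sg\bu\|_{L^2(\Omega)}.
\end{equation}
Here $c$ depends only on the diameter and the Lipschitz constants of $\Omega$.

\medskip\noindent\emph{Local regularity.} Let $\partial\Omega$ be of class $C^3$ with constants $r_0,E_0$. Let $\bw$ be an $H^1$ solution of $\LL\bw=\bm0$ in $\Omega\cap B_{2t}(\bx)$, with zero traction on the possibly empty set $\partial\Omega\cap B_{2t}(\bx)$. Then
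\begin{equation}\label{reg}
\|\bw\|_{C^{1,1/2}(\Omega\cap B_t(\bx))}\le c(\lambda,\mu,r_0,E_0,t)\,\|\bw\|_{H^1(\Omega\cap B_{2t}(\bx))}.
\end{equation}
This is the local $H^3$ estimate \cite[Chapter 4]{McLean} followed by the Sobolev embedding. Moreover, a distributional solution of $\LL\bw=\bm0$ in a full ball $B_t(\bx)$ is biharmonic, hence smooth, and
\begin{equation}\label{interior}
|\bw(\bx)|+|\nabla\bw(\bx)|\le c(t)\,\|\bw\|_{L^1(B_t(\bx))}.
\end{equation}

\medskip
If $\LL\bv=\bm0$, taking the divergence shows that $\dive\bv$ is harmonic. Then $\Delta(\bx\dive\bv)=2\nabla\dive\bv$, and so the $\R^4$-valued field
\begin{equation}\label{lift}
\PP\bv:=\Big(\dive\bv,\ \bv+\frac{\lambda+\mu}{2\mu}\,\bx\dive\bv\Big)
\end{equation}
is harmonic.

\begin{lemma}[Three spheres inequality]\label{lem:three}
Let $\bh$ be a bounded harmonic function, scalar or vector valued, in $B_{16t}(\bx)$. Then
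\[
\sup_{B_{3t}(\bx)}|\bh|^2\le64\,\sup_{B_t(\bx)}|\bh|\,\sup_{B_{16t}(\bx)}|\bh|.
\]
\end{lemma}

\begin{proof}
Let $m(s)$ be the mean of $|\bh|^2$ over $B_s(\bx)$. Expanding $\bh$ in homogeneous harmonic polynomials gives $m(s)=\sum_k\alpha_ks^{2k}$ with $\alpha_k\ge0$. Hence $m(4t)^2\le m(t)\,m(16t)$ by the Cauchy--Schwarz inequality. For $\by\in B_{3t}(\bx)$, the mean value property on $B_t(\by)$ gives $|\bh(\by)|^2\le64\,m(4t)$.
\end{proof}

\section{The Direct Problem}\label{sec:direct}

\subsection{Assumptions and A Priori Data}

Fix $r_0,E_0>0$, $D_0>1$ and the radius $s_0\in(0,D_0)$ of the measurement disc. The following assumptions are those of \cite[Section 4]{ABR}.

\begin{definition}
A bounded domain $C$ is an \emph{admissible cavity} if $\partial C$ is of class $C^3$ with constants $r_0,E_0$, the set $\R^3_-\setminus\overline C$ is connected, and
\[
C\subset B^-_{2D_0},\qquad\dist(C,\{x_3=0\})\ge D_0,\qquad\operatorname{diam}C<D_0.
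\]
\end{definition}

Put $\Omega=\R^3_-\setminus\overline C$. Let $H^1_w(\Omega)$ be the space of fields $\bu$ such that $(1+|\bx|^2)^{-1/2}\bu$ and $\nabla\bu$ belong to $L^2(\Omega)$. A solution of \eqref{pb} is a field $\bu\in H^1_w(\Omega)$ with
\begin{equation}\label{weak}
\int_\Omega\CC\sg\bu:\sg\bm\varphi\,d\bx=-p\int_{\partial C}\bn\cdot\bm\varphi\,d\sigma
\qquad\text{for all }\bm\varphi\in H^1_w(\Omega).
\end{equation}
There is exactly one solution \cite{ABR}, but we use only the identity \eqref{weak}.

\begin{remark}
From now on $c\ge1$ denotes a constant, not always the same, depending only on the a priori data $\lambda,\mu,r_0,E_0,D_0,s_0$. Until Theorem \ref{th:main} we take $p=1$. We also fix
\[
r=\min\Big\{1,\ \frac{r_0}4,\ \frac1{4E_0},\ \frac{s_0}{40}\Big\}.
\]
\end{remark}

\subsection{Uniform Bounds}

Choose $\phi\in C_c^\infty(\R^3_-)$ equal to $|\bx|^2/4$ near $\{|\bx|\le2D_0,\ x_3\le-D_0\}$. The matrix field $\mathbf F=(\Delta\phi)\mathbf I-\nabla^2\phi$ is symmetric, divergence free, and equal to $\mathbf I$ on $\overline C$. By \eqref{weak} and the divergence theorem,
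\[
\xi_0\|\sg\bu\|^2_{L^2(\Omega)}\le-\int_{\partial C}\bn\cdot\bu\,d\sigma=\int_\Omega\mathbf F:\sg\bu\,d\bx,
\]
and therefore
\begin{equation}\label{energy}
\|\sg\bu\|_{L^2(\Omega)}\le c.
\end{equation}
For $R>2D_0$ the ball $B_{R-2D_0}(-R\be_3)$ lies in $\Omega$, so the mean value property gives $|\dive\bu(-R\be_3)|\le c(R-2D_0)^{-3/2}$. We fix $R\ge3D_0$, depending only on the a priori data, such that
\begin{equation}\label{far}
|\dive\bu(-R\be_3)|\le\frac1{3\lambda+2\mu}.
\end{equation}

We shall work in the convex body
\[
Q=\{|\bx|\le R,\ x_3\le-2r\}.
\]
It contains the $2r$-neighbourhood of $C$, and its own $r$-neighbourhood lies in $B^-_{2R}$. The set $Q\setminus\overline C$ is connected, being the image of $\Omega$ under the nearest point projection onto $Q$. So is $B^-_{3R}\setminus\overline C$, since each of its points outside $Q$ is joined to its projection by a segment.

\begin{proposition}\label{prop:direct}
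There is a rigid motion $\ba$ such that the field
\[
\bw=\bu-\ba-\frac{\bx}{3\lambda+2\mu}
\]
solves $\LL\bw=\bm0$ in $\Omega$, has zero traction on $\partial C$, and satisfies
\[
\|\bw\|_{C^{1,1/2}(B^-_{2R}\setminus\overline C)}\le c,\qquad|\dive\bw(-R\be_3)|\ge\frac2{3\lambda+2\mu}.
\]
\end{proposition}

\begin{proof}
The field $\bx/(3\lambda+2\mu)$ has stress $\mathbf I$ and divergence $3/(3\lambda+2\mu)$. This gives the equation, the boundary condition and, by \eqref{far}, the last inequality. By \eqref{korn} and \eqref{energy} we can choose $\ba$ with $\|\bu-\ba\|_{H^1(B^-_{3R}\setminus\overline C)}\le c$. No ball $B_{2r}(\bx)$, $\bx\in B^-_{2R}$, meets both $\partial C$ and the plane $\{x_3=0\}$. Apply \eqref{reg} to $\bu-\ba$ in those which meet the plane, and to $\bw$ in the others.
\end{proof}

\section{The Inverse Problem: Stability Estimate}\label{sec:inverse}

Let $C_1,C_2$ be admissible cavities, with normals $\bn_i$, and let $\bu_i,\ba_i,\bw_i$ be the corresponding fields. We put
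\[
K=\overline{C_1}\cup\overline{C_2},\qquad\bv=\bu_1-\bu_2=\bw_1-\bw_2+(\ba_1-\ba_2),
\]
and assume that $\|\bv\|_{L^2(B'_{s_0})}\le\varepsilon<1$. Proposition \ref{prop:direct} gives $\|\ba_1-\ba_2\|_{L^2(B'_{s_0})}\le c$. This expression is a norm on the six-dimensional space of rigid motions. Hence
\begin{equation}\label{vbound}
|\bv|+|\nabla\bv|\le c\qquad\text{in }B^-_{2R}\setminus K.
\end{equation}

We shall use the $1$-Lipschitz functions
\[
\rho_i=\min\{r,\dist(\cdot,C_i)\},\qquad\rho=\min\{\rho_1,\rho_2\}=\min\{r,\dist(\cdot,K)\}.
\]
Let $d$ be the largest number in $[0,r/2]$ such that $C_1\setminus\overline{C_2}$ or $C_2\setminus\overline{C_1}$ contains an open ball of radius $d$. The maximum exists by compactness, a ball of radius $0$ being empty.

\subsection{Chains and Propagation of Smallness}\label{sec:chains}

\begin{lemma}\label{lem:d}
We have $|\rho_1-\rho_2|\le2d$ and $d_{\mathcal H}(\partial C_1,\partial C_2)\le c\,d$.
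\end{lemma}

\begin{proof}
Let $\bx\in\overline{C_2}$ with $2t:=\rho_1(\bx)>0$. By \eqref{union}, $\bx$ lies in the closure of a ball of radius $t$ contained in $C_2$. This ball lies in $B_{2t}(\bx)$, which misses $\overline{C_1}$, so $t\le d$. Thus $\rho_1\le2d$ on $\overline{C_2}$. Since $\rho_1$ is $1$-Lipschitz and at most $r$, we get $\rho_1\le\rho_2+2d$ everywhere.

Next let $\bq\in\partial C_1$ with $2t:=\min\{r,\dist(\bq,\partial C_2)\}>0$. The ball $B_{2t}(\bq)$ lies on one side of $\partial C_2$. It contains the two balls $B_t(\bq\pm t\bn_1(\bq))$, which lie on opposite sides of $\partial C_1$ by \eqref{balls}. Hence $t\le d$. As $\dist(\bq,\partial C_2)\le4D_0$, it follows that $\dist(\bq,\partial C_2)\le8D_0d/r$. Exchanging the indices completes the proof.
\end{proof}

\begin{definition}
A \emph{chain of length $N$} is a sequence of $N+1$ points of $Q\setminus K$ in which any two consecutive points $\bx,\by$ satisfy $16|\bx-\by|\le\min\{\rho(\bx),\rho(\by)\}$.
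\end{definition}

\begin{lemma}[Propagation along a chain]\label{lem:prop}
Let $\bh$ be harmonic in $B^-_{2R}\setminus K$, with $|\bh|\le1/64$, and set
\[
S(\bx)=\sup_{B_{\rho(\bx)/16}(\bx)}|\bh|\qquad(\bx\in Q\setminus K).
\]
If $\bx$ and $\by$ are joined by a chain of length $N$, then $S(\by)^{2^N}\le S(\bx)$.
\end{lemma}

\begin{proof}
It is enough to treat $N=1$. With $t=\rho(\bx)/16$ we have $B_{16t}(\bx)\subset B^-_{2R}\setminus K$. Also $|\bx-\by|\le t$ and $\rho(\by)\le2\rho(\bx)$, so $B_{\rho(\by)/16}(\by)\subset B_{3t}(\bx)$. Now apply Lemma \ref{lem:three}.
\end{proof}

\begin{lemma}[Length of chains]\label{lem:chains}
Let $0<\delta\le r/2$ and $\bx,\by\in Q\cap\{\rho\ge\delta\}$.
\begin{enumerate}[(a)]
\item If $\bx$ and $\by$ lie in a connected subset of $Q\cap\{\rho\ge\delta\}$, they are joined by a chain of length at most $c\,\delta^{-3}$.
\item If $d\le r/4$, then $\bx$ and $\by$ are joined by a chain of length at most $c+b\log_2(1/\delta)$, where $b=608$.
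\end{enumerate}
\end{lemma}

\begin{proof}
(a) By connectedness, $\bx$ and $\by$ are joined within the subset by a finite sequence with steps at most $\delta/16$. Such a sequence is a chain. In a shortest one, the points of even index are more than $\delta/16$ apart. Since they lie in $Q$, there are at most $c\,\delta^{-3}$ of them.

(b) Define a continuous map $Y:Q\setminus\overline{C_1}\to Q$ by
\[
Y(\bq+t\bn_1(\bq))=\bq+r\bn_1(\bq)\qquad(\bq\in\partial C_1,\ 0<t\le r),
\]
and as the identity elsewhere. It moves points by at most $r$. Its image is connected, and on it $\rho_1=r$, so that $\rho\ge r-2d\ge r/2$ there by Lemma \ref{lem:d}. By (a), $Y(\bx)$ and $Y(\by)$ are joined by a chain of length at most $c$.

We join $\bx$ to $Y(\bx)$ along the segment $\bx_s=(1-s)\bx+sY(\bx)$, $0\le s\le1$, which lies in $Q$. By \eqref{union}, $K$ is a union of closed balls of radius $r$. The centre $\bz$ of any of them satisfies $|\bx-\bz|\ge r$ and $|Y(\bx)-\bz|\ge3r/2$. Therefore
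\begin{align*}
|\bx_s-\bz|^2&=(1-s)|\bx-\bz|^2+s|Y(\bx)-\bz|^2-s(1-s)|\bx-Y(\bx)|^2\\
&\ge r^2\Big(1-s+\frac{9s}4-s\Big)=r^2\Big(1+\frac s4\Big)\ge r^2\Big(1+\frac s9\Big)^2.
\end{align*}
Thus $\rho(\bx_s)\ge rs/9$. We also have $\rho(\bx_s)\ge\delta-rs$. Adding $18$ times the first inequality to the second gives
\[
\rho(\bx_s)\ge\frac{\delta+rs}{19}.
\]
Since $16\cdot19=304$, we obtain a chain by starting at $s=0$ and multiplying $\delta+rs$ by $1+1/304$ at each step, the last step being cut off at $s=1$. The quantity $\delta+rs$ stays below $2$ and at least doubles in $304$ full steps. So this chain has length at most $c+304\log_2(1/\delta)$. The same construction joins $\by$ to $Y(\by)$.
\end{proof}

\subsection{Energy and Cauchy Data}

\begin{proposition}[Lower bound for the energy]\label{prop:lower}
If $d>0$ and $B_d(\bz)\subset C_2\setminus\overline{C_1}$, then
\[
\int_{C_2\setminus\overline{C_1}}|\sg\bw_1|^2\,d\bx\ge\exp(-c_1d^{-b}),
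\]
where $c_1$ depends only on the a priori data.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:d}, $d\le\rho_1(\bz)\le2d$. We apply Lemmas \ref{lem:prop} and \ref{lem:chains} to the pair of equal cavities $(C_1,C_1)$. For this pair $\rho=\rho_1$, and the hypothesis of Lemma \ref{lem:chains}(b) holds trivially. Taking $\delta=d$, we get a chain from $\bz$ to $-R\be_3$ whose length $N$ satisfies $2^N\le cd^{-b}$.

By Proposition \ref{prop:direct}, a fixed multiple of the harmonic function $\dive\bw_1$ has modulus at most $1/64$ in $B^-_{2R}\setminus\overline{C_1}$ and at least $1/c$ at $-R\be_3$. Lemma \ref{lem:prop} and the mean value property give
\[
\exp(-cd^{-b})\le\sup_{B_{d/8}(\bz)}|\dive\bw_1|^2\le c\,d^{-3}\int_{B_d(\bz)}|\sg\bw_1|^2\,d\bx.
\]
Since $d\le1$, the factor $cd^{-3}$ can be absorbed in the exponential.
\end{proof}

The set $\partial Q$ is connected, and $\rho=r$ near it. For $0<\delta<r/2$ we let $G_\delta$ be the connected component of $Q\cap\{\rho>\delta\}$ which contains $\partial Q$.

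\begin{proposition}[Upper bound for the energy]\label{prop:upper}
For $0<\delta<r/2$,
\[
\int_{C_2\setminus\overline{C_1}}|\sg\bw_1|^2\,d\bx\le c_2\Big(\delta^{1/2}+\sup_{G_\delta}|\nabla\bv|\Big),
\]
where $c_2$ depends only on the a priori data.
\end{proposition}

\begin{proof}
Set
\[
\chi=\max\{2-\rho/\delta,\,0\}\ \text{ in }G_\delta,\qquad\chi=1\ \text{ in }Q\setminus G_\delta.
\]
The set $G_\delta$ is open in the convex set $Q$, and $\rho=\delta$ on its relative boundary. Hence $\chi$ is Lipschitz. It equals $1$ on $K$ and vanishes near $\partial Q$. Outside the layer $A=G_\delta\cap\{\rho<2\delta\}$ it takes only the values $0$ and $1$, so $\nabla\chi=\bm0$ almost everywhere there. By \eqref{tube}, $|A|\le c\delta$.

Let $\mathbf T_i=\CC\sg\bw_i$. Since $\dive\mathbf T_1=\bm0$, and $\mathbf T_1\bn_1=\bm0$ on $\partial C_1$, testing with $\chi\bw_1$ gives
\begin{equation}\label{test}
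\xi_0\int_{C_2\setminus\overline{C_1}}|\sg\bw_1|^2\,d\bx
\le\int_{Q\setminus\overline{C_1}}\chi\,\mathbf T_1:\nabla\bw_1\,d\bx
=\frac1\delta\int_A\bw_1\cdot\mathbf T_1\nabla\rho\,d\bx.
\end{equation}
For almost every $\bx\in A$ there is an index $i$ with $\rho(\bx)=\rho_i(\bx)$ and $\nabla\rho(\bx)=\nabla\rho_i(\bx)$. Then $\nabla\rho(\bx)=\bn_i(\bq)$ for a point $\bq\in\partial C_i$ with $|\bx-\bq|<2\delta$. As $\mathbf T_i(\bq)\bn_i(\bq)=\bm0$ and $\mathbf T_1-\mathbf T_2=\CC\sg\bv$, Proposition \ref{prop:direct} yields
\[
|\mathbf T_1(\bx)\nabla\rho(\bx)|\le|\mathbf T_1(\bx)-\mathbf T_i(\bx)|+|\mathbf T_i(\bx)-\mathbf T_i(\bq)|\le c\,|\nabla\bv(\bx)|+c\,\delta^{1/2}.
\]
Insert this in \eqref{test}, and use $|\bw_1|\le c$ and $|A|\le c\delta$.
\end{proof}

\begin{proposition}[Smallness below the measurement disc]\label{prop:cauchy}
We have $|\PP\bv|\le c\,\varepsilon^{1/2}$ in $B_r(-2r\be_3)$.
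\end{proposition}

\begin{proof}
The ball $B=B_{40r}$ misses $K$, and $B'_{40r}\subset B'_{s_0}$. Extend $\bv$ by zero to the upper half of $B$. For $\bm\varphi\in C_c^\infty(B)$, an integration by parts and \eqref{weak} give
\[
\int_B\bv\cdot\LL\bm\varphi\,d\bx=\int_{B'_{40r}}\bv\cdot(\CC\sg\bm\varphi)\be_3\,d\sigma.
\]
That is, $\LL\bv=\dive\mathbf M$ in $B$, where $\mathbf M=-\CC(\bv\otimes\be_3)\,d\sigma$ is a matrix-valued measure on $B'_{40r}$ of total variation at most $c\varepsilon$.

Let $\bm\Gamma$ be Kelvin's fundamental solution of $\LL$, and put $\bg=\bm\Gamma*\dive\mathbf M$. Since $|\nabla\bm\Gamma(\bx)|\le c|\bx|^{-2}$ is locally integrable, $\|\bg\|_{L^1(B)}\le c\varepsilon$. Moreover $\LL\bg=\bm0$ off the plane $\{x_3=0\}$, and $\LL(\bv-\bg)=\bm0$ in all of $B$. By \eqref{interior} and \eqref{vbound},
\[
|\PP\bg|\le c\varepsilon\ \text{ in }B_{35r}\cap\{|x_3|>r\},\qquad|\PP(\bv-\bg)|\le c\ \text{ in }B_{35r}.
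\]
In $B_{2r}(3r\be_3)$ we have $\bv=\bm0$, hence $|\PP(\bv-\bg)|\le c\varepsilon$. Lemma \ref{lem:three}, with centre $3r\be_3$ and $t=2r$, gives $|\PP(\bv-\bg)|\le c\varepsilon^{1/2}$ in $B_{6r}(3r\be_3)$. This ball contains $B_r(-2r\be_3)$, where $|\PP\bg|\le c\varepsilon$.
\end{proof}

\subsection{The Stability Theorem}

\begin{theorem}[Stability estimate]\label{th:main}
Assume \eqref{lame} and let $p>0$. Let $C_1,C_2$ be admissible cavities, and let $\bu_i$ solve \eqref{pb} with $C=C_i$. If
\[
\|\bu_1-\bu_2\|_{L^2(B'_{s_0})}\le\varepsilon,\qquad0<\varepsilon<e^{-1}p,
\]
then
\[
d_{\mathcal H}(\partial C_1,\partial C_2)\le c\Big(\log\Big|\log\frac\varepsilon p\Big|\Big)^{-\eta},
\]
where $\eta=1/608$ and $c$ depends only on $\lambda,\mu,r_0,E_0,D_0,s_0$.
\end{theorem}

\begin{proof}
Dividing $\bu_i$ and $\varepsilon$ by $p$, we may take $p=1$. By Lemma \ref{lem:d} we may assume $d>0$, and it suffices to prove that
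\begin{equation}\label{goal}
\log|\log\varepsilon|\le c\,d^{-b}.
\end{equation}
By symmetry we may suppose that $C_2\setminus\overline{C_1}$ contains a ball of radius $d$.

Let $\delta=\exp(-c_3d^{-b})$. Since $d^{-b}\ge1$, we can choose $c_3$, depending only on the a priori data, so large that
\[
\delta<r/2,\qquad2c_2\delta^{1/2}<\exp(-c_1d^{-b}).
\]
Propositions \ref{prop:lower} and \ref{prop:upper} then provide a point
\[
\by\in G_\delta\qquad\text{with}\qquad|\nabla\bv(\by)|\ge\delta^{1/2}.
\]

This point is joined to $-2r\be_3\in\partial Q$ by a chain of length $N\le cd^{-b}$. If $d\le r/4$, this is Lemma \ref{lem:chains}(b). If $d>r/4$, then $\delta\ge1/c$, and Lemma \ref{lem:chains}(a) applied to $G_\delta$ gives $N\le c$.

Let $\bh=\PP\bv/c_4$, and define $S$ as in Lemma \ref{lem:prop}. By \eqref{vbound} and Proposition \ref{prop:cauchy} we can choose $c_4$, depending only on the a priori data, so that $|\bh|\le1/64$ in $B^-_{2R}\setminus K$ and $S(-2r\be_3)\le\varepsilon^{1/2}$. Solving \eqref{lift} for $\bv$, and using the gradient estimate for harmonic functions in $B_{\delta/16}(\by)$, we find
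\[
\delta^{1/2}\le|\nabla\bv(\by)|\le c\big(|\bh(\by)|+|\nabla\bh(\by)|\big)\le c\,\delta^{-1}S(\by).
\]
Hence $|\log S(\by)|\le cd^{-b}$. Finally, Lemma \ref{lem:prop} gives $S(\by)^{2^N}\le\varepsilon^{1/2}$, that is,
\[
|\log\varepsilon|\le2^{N+1}|\log S(\by)|\le\exp(cd^{-b}).
\]
This is \eqref{goal}.
\end{proof}

\end{document}
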